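# Exactly $2^n-1$ positive solutions: superlinear indefinite problems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Reñasco and López-Gómez conjectured that $-\Delta u=\lambda u+a(x)u^p$ has at least $2^n-1$ positive solutions for $\lambda\ll0$ when the weight $a$ has $n$ positive humps. This was recently proved in dimension one under a growth condition on $a$. We prove it in every dimension, for every continuous weight and every subcritical $p$, with Dirichlet or Neumann conditions. Our main result is the matching upper bound: if each hump decreases along rays from a nondegenerate maximum, and a mild condition holds at its edge, then there are *exactly* $2^n-1$ positive solutions. We assume no symmetry and no bound on the energy or the Morse index. The key tool is a new inequality, which says that the stress-energy tensor of a positive supersolution is nonnegative on average.

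## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain, and let $p>1$ with $(N-2)p<N+2$. We count the weak $H^1$ solutions of
$$
-\Delta u=\lambda u+a(x)u^p,\qquad u>0\quad\text{in }\Omega, \tag{1}
$$
with either $u=0$ or $\partial_\nu u=0$ on $\partial\Omega$. The bounded weight $a$ may change sign.

### Previous results

Gómez-Reñasco and López-Gómez [19] conjectured in 2000 that a weight with $n$ positive humps gives at least $2^n-1$ solutions when $\lambda$ is sufficiently negative. See [15, 9] for further numerical evidence. Feltrin, López-Gómez and Sampedro [12] proved this for $N=1$ with Dirichlet conditions. Their weight is continuous, is negative between the humps, and vanishes like a power of the distance at the ends of each hump. In the same setting, with integer $p$, Sampedro [26] showed that the bifurcation diagram has at least $2^n-1$ ends. These results are lower bounds.

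There is a different regime, in which $\lambda$ is fixed and the negative part of $a$ is large. For it, lower bounds are in [16, 2, 14] and exact multiplicity results are in [13].

Upper bounds are delicate. Tellini [27] showed that the Neumann problem with a single hump can have arbitrarily many solutions, and described exact counts as out of reach even for his one-dimensional step weight. As $\lambda\to-\infty$, (1) becomes a semiclassical Schrödinger equation. Such equations can have clusters of many spikes [22], and solutions concentrating on spheres or curves [1, 11]. The uniqueness theorems of that theory [6, 20, 4, 5] are local: they count solutions already known to consist of prescribed spikes.

### New results

We say that $a$ satisfies **(H)** if the following holds. The function $a$ is Lipschitz on $\overline\Omega$, $a\le0$ on $\partial\Omega$, and $a$ is $C^1$ in $\Omega_+=\{a>0\}$. The set $\Omega_+$ has $n\geq1$ components $\Omega_i$, whose closures have pairwise disjoint open neighbourhoods $O_i\subset\mathbb R^N$. There are points $\xi_i\in\Omega_i$ such that:

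* **(H1)** $a$ is $C^3$ near $\xi_i$ and has a nondegenerate maximum there, and $(x-\xi_i)\cdot\nabla a<0$ in $\Omega_i\setminus\{\xi_i\}$.
* **(H2)** $(x-\xi_i)\cdot\nabla a\le0$ a.e. in $O_i\cap\Omega$, and $(x-\xi_i)\cdot\nabla a/a\to-\infty$ as $x\in\Omega_i$ approaches $\partial\Omega_i$.
* **(H3)** In the Dirichlet case, $(x-\xi_i)\cdot\nu\ge0$ on $O_i\cap\partial\Omega$. In the Neumann case, $O_i\cap\partial\Omega=\emptyset$.

For example, let $a\in C^3(\overline\Omega)$ be negative on $\partial\Omega$ and have $0$ as a regular value. Then (H) holds if each hump has convex superlevel sets and a single critical point, which is nondegenerate. It also holds for the Dirichlet problem on $(0,1)$ with the weights $\sin((2n-1)\pi x)$ studied numerically in [15].

Let $U$ be the positive, radial, decaying solution of $-\Delta U+U=U^p$ in $\mathbb R^N$, and put $U_i=a(\xi_i)^{-1/(p-1)}U$.

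**Theorem A (exact multiplicity).** *Assume (H). There is $\lambda_*<0$ such that for every $\lambda<\lambda_*$ problem (1) has exactly $2^n-1$ solutions $u_I$, indexed by the nonempty sets $I\subset\{1,\dots,n\}$. Each $u_I$ is nondegenerate and has Morse index $|I|$. As $\lambda\to-\infty$,*
$$
|\lambda|^{-\frac1{p-1}}u_I-\sum_{i\in I}U_i\big(\sqrt{|\lambda|}\,(\cdot-\xi_i)\big)\to0\quad\text{uniformly in }\Omega .
$$

By the implicit function theorem, the whole bifurcation diagram over $(-\infty,\lambda_*)$ therefore consists of $2^n-1$ disjoint curves. For $n=1$, Theorem A gives uniqueness among all positive solutions, without symmetry.

The lower bound needs no geometric hypothesis. We say that $a\in L^\infty(\Omega)$ *has $n$ humps* if it has Lebesgue points $x_1,\dots,x_n\in\Omega$, with $a(x_i)>0$, such that the following holds. For every $\delta>0$ there are pairwise disjoint compact sets $K_i\ni x_i$ with $a\le\delta$ a.e. outside $\bigcup K_i$.

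This is the case whenever $a\in C(\overline\Omega)$ and $\{a>0\}$ has at least $n$ components: split $\{a\ge\delta\}$ according to the components. It also includes step weights such as those of [9].

**Theorem B (the conjecture in every dimension).** *If $a\in L^\infty(\Omega)$ has $n$ humps, then (1) has at least $2^n-1$ solutions for all sufficiently negative $\lambda$.*

Section 8 examines the geometric hypothesis in Theorem A. For generic weights in one dimension, it is necessary and sufficient. In higher dimensions, it cannot in general be replaced by the assumption that each hump has just one critical point, even a nondegenerate one.

The main new tool concerns the stress-energy tensor
$$
T(v)=\big(\tfrac12|\nabla v|^2+W(v)\big)\mathrm{Id}-\nabla v\otimes\nabla v .
$$
Write $y=(y_1,y')$, and let $B_R'$ be the ball of radius $R$ in $\mathbb R^{N-1}$. If $N=1$, the variable $y'$ is absent.

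**Theorem C (tension inequality).** *Let $W\in C^1(0,\infty)$ satisfy $sW'(s)\le2W(s)$. Let $v>0$ be $C^2$ on $[-R,R]\times\overline{B'_R}$, with*
$$-\Delta v+W'(v)\ge0,\qquad|\nabla v|\le Kv.$$
*If $\psi\in C^1_c(B_R')$, $0\le\psi\le1$ and $|\nabla\psi|\le1/R$, then*
$$
\int\psi(y')\,T_{11}(v)(0,y')\,dy'\ \ge\ -\frac{CK}{R}\int_{B_R'}v(0,y')^2\,dy',
$$
*where $C$ is an absolute constant.*

In mechanical terms, the two halves of a positive solution attract each other across every hyperplane, up to a small error. Under (H) the weight also pulls the solution towards the points $\xi_i$. No force pushes outwards, so every solution must collapse onto these points.

Theorem C plays a role like that of Modica's estimate [24] for nonnegative potentials. The flux it bounds is the one in Gui's Hamiltonian identity [21], and the inequality was suggested by Brock's continuous Steiner symmetrization [3]. Sections 3–5 contain the new arguments. Sections 6 and 7 adapt known methods, which are credited there.

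## 2. Preliminaries

Put $\varepsilon=|\lambda|^{-1/2}\le 1$ and divide $u$ by $|\lambda|^{1/(p-1)}$. Then (1) becomes
$$
-\varepsilon^2\Delta u+u=a(x)u^p. \tag{2}
$$
Constants $C,c>0$ never depend on $\varepsilon$ or on the solution. Let $\Omega_\varepsilon=\Omega/\varepsilon$, and let $\mathcal H$ be $H_0^1(\Omega_\varepsilon)$ or $H^1(\Omega_\varepsilon)$, according to the boundary condition. The Sobolev inequality holds in $\mathcal H$ uniformly in $\varepsilon$. We use three standard facts.

**(F1)** $U$ is the only positive decaying solution of $-\Delta U+U=U^p$ with its maximum at $0$. It decays exponentially, and so does its gradient. The operator $L_0=-\Delta+1-pU^{p-1}$ has exactly one negative eigenvalue, which is simple. Its kernel is spanned by $\partial_1U,\dots,\partial_NU$. See [17, 23, 7].

**(F2)** Let $0\le v\in\mathcal H$ satisfy $\int\nabla v\cdot\nabla\varphi\le\Lambda\int v^p\varphi$ for all $0\le\varphi\in\mathcal H$. If $\|v\|_{H^1(\Omega_\varepsilon\cap B_2(y))}\le R$, then
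$$\sup_{\Omega_\varepsilon\cap B_1(y)}v\le C(\Lambda,R)\|v\|_{L^2(\Omega_\varepsilon\cap B_2(y))}.$$
This is Moser's estimate, because the potential $v^{p-1}$ is locally bounded in $L^q$ with $q=\frac{p+1}{p-1}>\max(1,\frac N2)$. In particular, solutions are bounded. They belong to $C^2(\overline\Omega)$ when $a$ is Lipschitz.

**(F3)** If $a$ is continuous and $D\subset\Omega\cap\{a>0\}$ is compact, then all solutions of (2) satisfy $u\le C$ and $\varepsilon|\nabla u|\le Cu$ on $D$.

Indeed, suppose the first bound fails. Apply the doubling lemma [25, Lemma 5.1] to $u^{(p-1)/2}/\varepsilon$ and rescale. The limit is a bounded positive solution of $-\Delta w=\kappa w^p$ in $\mathbb R^N$ with $\kappa>0$. No such solution exists for subcritical $p$ [18]. The second bound follows from the first, applied on a larger compact set, by Harnack's inequality and interior gradient estimates at scale $\varepsilon$.

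For a solution of (2), define
$$
Q=\varepsilon^2|\nabla u|^2+u^2,\qquad P=a^+u^{p+1},\qquad E=Q+|a|u^{p+1},
$$
$$
S=\Big(\frac Q2-\frac{au^{p+1}}{p+1}\Big)\mathrm{Id}-\varepsilon^2\nabla u\otimes\nabla u .
$$
Then $|S|\le CE$. For Lipschitz $a$, the equation gives
$$
\operatorname{div}S=-\frac{u^{p+1}}{p+1}\nabla a. \tag{3}
$$
Let $\varphi>0$ be Lipschitz with $\varepsilon|\nabla\varphi|\le\varphi$. Testing (2) with $\varphi u$ gives $\int\varphi(\frac12Q+a^-u^{p+1})\le\int\varphi P$. Hence
$$
\int_\Omega\varphi E\le3\int_\Omega\varphi P. \tag{4}
$$

## 3. The tension inequality

**Proof of Theorem C.** We fold $v$ across the hyperplane $y_1=0$ and take its running minimum:
$$
M(h,y')=\min_{|s|\le h}v(s,y'),\qquad 0\le h\le R .
$$
The function $M$ is positive, Lipschitz and nonincreasing in $h$. With $\mathcal V=\int_{B'_R}v(0,y')^2dy'$, we have
$$
\int_{B_R'} M(h,y')^2\,dy'\le\mathcal V,\qquad \int_0^R\!\!\int_{B_R'}|M_h|\,M\le\frac{\mathcal V}2. \tag{5}
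$$

*Step 1: $M$ is a supersolution in the variables $(h,y')$.* Fix an interior point $(h_0,y_0')$ and a minimizer $s_0$ there.

* If $s_0=\pm h_0$, put $\overline M(h,y')=v(\pm h,y')$.
* If $|s_0|<h_0$, put $\overline M(h,y')=v(s_0,y')$. In this case $\partial_1v=0$ and $\partial_{11}v\ge0$ at $(s_0,y_0')$.

In both cases $\overline M$ touches $M$ from above at $(h_0,y_0')$, and $-\Delta\overline M+W'(\overline M)\ge0$ at that point.

Since $M=\min_{|t|\le1}v(th,y')$ is a minimum of uniformly $C^2$ functions, it is semiconcave. So the singular part of the measure $\Delta M$ is nonpositive. At almost every point, the density of $\Delta M$ is at most the Laplacian of the corresponding $\overline M$. Therefore
$$
-\Delta M+W'(M)\ge0\quad\text{in distributions.} \tag{6}
$$
Wherever $M$ is differentiable we have $\nabla M=\nabla\overline M$. At such points $|\nabla M|\le KM$, and
$$
\Big(\tfrac12|\nabla'M|^2-\tfrac12M_h^2+W(M)\Big)(h_0,y_0')=T_{11}(v)(s_0,y_0'). \tag{7}
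$$

*Step 2: the flux of $M$ is almost decreasing.* Put
$$
\Phi(h)=\int\psi\Big(\tfrac12|\nabla'M|^2-\tfrac12M_h^2+W(M)\Big)dy' .
$$
By (7), the essential limit of $\Phi(h)$ as $h\downarrow0$ is $\Phi_0=\int\psi\,T_{11}(v)(0,y')\,dy'$.

If $M$ were smooth, then (6) and $M_h\le0$ would give
$$
\Phi'=\int\psi M_h\big(-\Delta M+W'(M)\big)-\int M_h\nabla'M\cdot\nabla\psi\ \le\ -\int M_h\nabla'M\cdot\nabla\psi .
$$
In general, apply this computation to the mollifications $M^\delta$. They satisfy $M_h^\delta\le0$, and $-\Delta M^\delta+W'(M^\delta)\ge-o(1)$ locally uniformly. Their gradients are bounded and converge in $L^2_{\rm loc}$. So the resulting inequality for $\Phi'$ holds in distributions. By (5),
$$
\Phi(h)\le\Phi_0+\frac{K\mathcal V}{2R}\quad\text{for a.e. }h. \tag{8}
$$

*Step 3: the average flux is almost nonnegative.* Choose $0\le\theta\in C_c^\infty(0,R)$ with $\int\theta=1$ and $\theta+R|\theta'|\le C/R$. The hypothesis on $W$ gives
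$$
\int\theta\,\Phi\,dh\ \ge\ \frac12\iint\theta\psi\big(|\nabla M|^2+MW'(M)\big)-\iint\theta\psi M_h^2 .
$$
Testing (6) with $\theta\psi M$ shows that the first term on the right is at least
$$-\frac12\iint M\nabla M\cdot\nabla(\theta\psi)\ge-\frac{CK\mathcal V}R.$$
Also $M_h^2\le K|M_h|M$, so by (5) the last integral is at most $CK\mathcal V/R$. Together with (8), this gives $\Phi_0\ge-CK\mathcal V/R$. ∎

We use Theorem C in the following form, where $S:A=\sum S_{jk}A_{jk}$.

**Proposition 1.** *Let $a$ be Lipschitz, let $D\subset\Omega\cap\{a>0\}$ be compact, and let $\varepsilon$ be small. For every solution of (2) and every $C^1$ field $A$ of symmetric positive semidefinite matrices supported in $D$,*
$$
\int S:A\ \ge\ -C\sqrt\varepsilon\int u^2A^*,\qquad\text{where } A^*(x)=\sup_{|z-x|\le2\sqrt\varepsilon}\big(|A|+|\nabla A|\big)(z).
$$

*Proof.* Put $\ell=\sqrt\varepsilon$ and $R=\ell/\varepsilon=1/\ell$. Let $\rho\geq 0$ be a radial mollifier supported in $B_1$, and set $\rho_\ell=\ell^{-N}\rho(\cdot/\ell)$.

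Fix $z\in D$ and put $\kappa=\inf_{B_{3\ell}(z)}a>0$. On $B_{3R}$, the function $v(y)=u(z+\varepsilon y)$ satisfies $-\Delta v+W'(v)\ge0$ for
$$W(s)=\frac{s^2}2-\frac{\kappa s^{p+1}}{p+1}.$$
This $W$ satisfies $sW'\le 2W$. By (F3), $|\nabla v|\le Cv$ and $S(z+\varepsilon y)=T(v)(y)+O(\ell)v^2$.

Let $e$ be a unit vector. Apply Theorem C on each hyperplane $y\cdot e=t$ with $|t|<R$, taking $\psi$ to be a fixed small multiple of $\rho(y/R)$. Integrating in $t$ gives
$$
e\cdot(\rho_\ell*S)(z)\,e\ \ge\ -C\ell^{1-N}\int_{B_{2\ell}(z)}u^2 .
$$
Since $A(z)\ge0$, integration in $z$ yields
$$\int S:(\rho_\ell*A)=\int(\rho_\ell*S):A\ge-C\ell\int u^2A^*.$$
Finally, $|A-\rho_\ell*A|\le\ell A^*$, and $|S|\le Cu^2$ near $D$ by (F3). ∎

## 4. Every solution concentrates at the maxima

In Sections 4–6 we assume (H). Put $d(x)=\min_i|x-\xi_i|$. Fix $r_0>0$ such that $\overline{B_{4r_0}(\xi_i)}\subset\Omega_i$ and $a$ is $C^3$ on these balls.

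**Proposition 2.** *For small $\varepsilon$, all solutions of (2) satisfy $\|u\|_\infty\le C$. For each $r\in(0,r_0]$ we have $\sup_{\{d\ge3r\}}u\to0$ as $\varepsilon\to0$, uniformly over all solutions.*

*Proof.* Let $\gamma$ be smooth and nonincreasing, with $\gamma=1$ on $[0,r]$ and $\gamma=0$ on $[2r,\infty)$. Choose $0\le\zeta_i\in C_c^\infty(O_i)$ equal to $1$ near $\overline{\Omega_i}$. Put
$$
k=\varepsilon^{-1/8},\qquad\omega=e^{-k\gamma(d)},\qquad X=\omega\sum_i\zeta_i(x)(x-\xi_i).
$$
On $\Omega_i$ define $G=-(x-\xi_i)\cdot\nabla a/a\ge0$.

Multiply (3) by $X$ and integrate by parts. In the Dirichlet case, $X\cdot S\nu=-\frac12\varepsilon^2(\partial_\nu u)^2X\cdot\nu\le0$ on $\partial\Omega$. In the Neumann case, $X=0$ on $\partial\Omega$. Since $X\cdot\nabla a\le0$ a.e., we obtain
$$
\frac1{p+1}\int_{\Omega_+}\omega GP\le-\int_\Omega S:DX. \tag{9}
$$

On $\{d>2r_0\}$ we have $\omega=1$. So $|S:DX|\le C_1E$ there, with a fixed constant $C_1$. By (H2) we can choose $\delta>0$ such that
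$$
a>2\delta\ \text{ on }\{d\le2r_0\},\qquad G\ge6(p+1)C_1\ \text{ on }\{0<a<2\delta\}.
$$
Take $\chi\in C_c^\infty(\Omega_+)$ with $0\le\chi\le1$ and $\chi=1$ on $\{a\ge\delta\}$. We split the right side of (9) using $\chi$ and $1-\chi$.

On $\Omega_i$ we have $DX=\omega\,\mathrm{Id}+(x-\xi_i)\otimes\nabla\omega$. This matrix is symmetric and positive semidefinite, because $\nabla\omega$ is a nonnegative multiple of $x-\xi_i$. Since $k\sqrt\varepsilon\le1$, we also have $(\chi DX)^*\le Ck^2\omega$. Proposition 1, followed by (4) with $\varphi=\omega$, gives
$$
-\int S:\chi DX\le C\varepsilon^{1/4}\int\omega P .
$$

For the other part, use (4) with $\varphi=\exp(-\operatorname{dist}(x,\{a\le\delta\})/\varepsilon)$. As $\omega\ge e^{-k}$,
$$
-\int S:(1-\chi)DX\le C_1\int_{\{a\le\delta\}}E\le3C_1\int_{\{a<2\delta\}}P+Ce^{k-c/\varepsilon}\int\omega P .
$$
By the choice of $\delta$, the first term on the right is at most half of the left side of (9). Therefore
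$$
\int_{\Omega_+}\omega GP\le C\varepsilon^{1/4}\int\omega P .
$$

By (H1) and (H2), $G$ has a positive lower bound on $\Omega_+\cap\{d\ge r\}$. For small $\varepsilon$ it follows, using (F3), that
$$
\int\omega P\le2\int_{\{d<r\}}\omega P\le Ce^{-k}.
$$
Now (4) gives $\int_{\{d\ge2r\}}E\le Ce^{-k}$. By (F2), $u\le C\varepsilon^{-N/2}e^{-k/2}$ on $\{d\ge3r\}$, and this tends to $0$. On $\{d\le3r\}$, $u$ is bounded by (F3). ∎

## 5. At most one spike at each maximum

Proposition 2 still allows an unbounded number of spikes near each $\xi_i$. We exclude this by an approximate version of the method of moving planes [17]. The idea of adding an auxiliary function in that method goes back at least to [8].

Let $\phi=\phi_0(d)$, where $\phi_0$ is smooth, $0\le\phi_0'\le1$, $\phi_0(s)=s$ on $[0,2r_0]$, and $\phi_0$ is constant on $[3r_0,\infty)$.

**Lemma 3.** *Let $w$ satisfy the boundary condition and $-\varepsilon^2\Delta w+bw=0$ in $\Omega$. Assume $|b|\le C$, and $b\ge1/3$ on $\{d>\sigma\}$, where $0<\sigma\le r_0$. For small $\varepsilon$, the maximum of $|w|$ is attained in $\{d\le\sigma\}$, and*
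$$
|w|+\varepsilon|\nabla w|\le C\|w\|_\infty e^{-(\phi-\sigma)/(2\varepsilon)} .
$$

*Proof.* On $\{d>0\}$ we have $|\nabla\phi|\le1$ and $\Delta\phi\ge-C$. So $e^{-(\phi-\sigma)/(2\varepsilon)}$ is a positive supersolution on $\{d>\sigma\}$. It equals $1$ on $\{d=\sigma\}$ and has zero normal derivative on $\partial\Omega$. The comparison principle and gradient estimates give the result. ∎

Define the *active set* of a solution by
$$\mathcal A(u)=\{pau^{p-1}\ge1/2\}.$$
It is nonempty, because $\int Q=\int au^{p+1}$.

**Proposition 4.** *For small $\varepsilon$, every solution satisfies $\mathcal A(u)\subset\{d\le C\varepsilon\}$. Moreover, there is a nonempty set $I(u)$, called the type of $u$, such that*
$$
\Big\|u-\sum_{i\in I(u)}U_i\Big(\frac{\cdot-\xi_i}\varepsilon\Big)\Big\|_\infty\to0
$$
*as $\varepsilon\to0$, uniformly over all solutions.*

*Proof.* It suffices to consider an arbitrary sequence of solutions with $\varepsilon\to0$ and prove both claims along a subsequence. Put
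$$
\sigma=\max\{\varepsilon,\ \max_{\mathcal A(u)}d\},\qquad L=\sigma+\varepsilon^{3/4}.
$$
Proposition 2 gives $\sigma\to0$, and hence $L^2=o(\sigma)$. Lemma 3, with $b=1-au^{p-1}$, gives
$$
u+\varepsilon|\nabla u|\le Ce^{-(\phi-\sigma)/(2\varepsilon)}. \tag{10}
$$
In particular, $u+|\nabla u|\le\varepsilon^{10}$ on $\{L\le d\le2L\}$.

*Step 1: approximate monotonicity.* Fix $i$. Choose orthonormal coordinates in which $\xi_i=0$ and $D^2a(0)=-\operatorname{diag}(\alpha_1,\dots,\alpha_N)$, with all $\alpha_j>0$. Write $x^t=(2t-x_1,x')$.

Since $\partial_1a=-\alpha_1x_1+O(|x|^2)$, for $|x|\le2L$ and $0\le t\le x_1$ we have
$$
a(x^t)-a(x)=2(x_1-t)\big(\alpha_1t+O(L^2)\big).
$$
If $C_2$ is large and $t\ge t_0:=C_2L^2$, this is at least $L^2(x_1-t)$.

On the compact set $\{(x,t):|x|\le2L,\ t_0\le t\le x_1\}$ consider the continuous function
$$
q(x,t)=\frac{u(x^t)-u(x)}{x_1-t}=-\int_{-1}^1\partial_1u\big(t+s(x_1-t),x'\big)\,ds .
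$$
We claim that $q>-\varepsilon^2$ everywhere on this set.

The claim holds when $|x|=2L$. Indeed, if $x_1-t\le L/2$, then the segment from $x$ to $x^t$ lies in $\{L\le d\le2L\}$, so $|q|\le2\varepsilon^{10}$. Otherwise $q\ge-2\varepsilon^{10}/L$.

Suppose the claim fails. Take the largest $t$ for which $q(\bar x,t)\le-\varepsilon^2$ at some $\bar x$. Then $|\bar x|<2L$. By continuity from larger values of $t$, we have $q(\cdot,t)\ge-\varepsilon^2$ on the closure of the cap $\{|x|<2L,\ x_1>t\}$. In particular $q(\bar x,t)=-\varepsilon^2$.

The function
$$
z(x)=u(x^t)-u(x)+\varepsilon^2(x_1-t)
$$
is therefore nonnegative in the cap, and $z(\bar x)=0$. It satisfies
$$
-\varepsilon^2\Delta z+bz=\big(a(x^t)-a(x)\big)u^p+\varepsilon^2b\,(x_1-t)\ \ge\ (x_1-t)\big(L^2u^p+\varepsilon^2b\big).
$$
Here $b=1-pa(x^t)\tau^{p-1}$ for some $\tau$ between $u(x^t)$ and $u(x)$, so $|b|\le C$.

Near $\bar x$ we have $q<0$, and hence $\tau\le u(x)$. So at points near $\bar x$ where $b<0$, we have $u(x)\ge c$. Since $L^2\ge\varepsilon^{3/2}$, the right side is positive in the part of the cap near $\bar x$.

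If $\bar x_1>t$, this is impossible at an interior zero minimum of $z$. If $\bar x_1=t$, Hopf's lemma gives $0<\partial_1z(\bar x)=q(\bar x,t)+\varepsilon^2=0$. Both cases are contradictory, so the claim is proved.

Taking $t=x_1$, and repeating the argument for each coordinate and each sign, we obtain
$$
\pm\partial_ju\le\varepsilon^2\quad\text{on }\{|x|\le2L,\ \pm x_j\ge t_0\},\qquad t_0=o(\sigma). \tag{11}
$$

*Step 2: $\sigma=O(\varepsilon)$.* Suppose that $\sigma/\varepsilon\to\infty$. Choose $x_\varepsilon\in\mathcal A(u)$ with $d(x_\varepsilon)=\sigma$, and use the above coordinates at the nearest point $\xi_i$. We may assume that $x_\varepsilon/\sigma\to e$, with first component $e_1>0$.

The functions $u(x_\varepsilon+\varepsilon y)$ converge in $C^1_{\rm loc}$ to a bounded solution of
$$-\Delta V+V=\kappa V^p\quad\text{in }\mathbb R^N,\qquad\kappa=a(\xi_i).$$
It is positive because $x_\varepsilon$ is active. By (11), $\partial_1V\le0$. By (10), $V(y)\le Ce^{-e\cdot y/2}$, so $\partial_1V\not\equiv0$.

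Thus $-\partial_1V$ is a positive solution of the linearized equation. Consequently $-\Delta+1-p\kappa V^{p-1}$ is nonnegative on $H^1(\mathbb R^N)$.

Put $f=Ve^{-\delta|y|}$. Testing the equation for $V$ with $Ve^{-2\delta|y|}$ gives
$$
\|f\|_{H^1}^2=\kappa\int V^{p-1}f^2+\delta^2\int f^2\le\Big(\frac1p+\delta^2\Big)\|f\|_{H^1}^2 .
$$
This is impossible for small $\delta$.

*Step 3: the profiles.* We now have $\sigma=O(\varepsilon)$ and $t_0=o(\varepsilon)$. By (10), $u(\xi_i+\varepsilon y)$ converges to an exponentially decaying solution $V_i\ge0$ of $-\Delta V_i+V_i=a(\xi_i)V_i^p$.

By (11), $y_j\partial_jV_i\le0$ for all $j$, so $V_i$ has its maximum at $0$. By (F1), either $V_i=0$ or $V_i=U_i$. The $V_i$ cannot all vanish, because $\mathcal A(u)$ is nonempty. Finally, (10) turns local convergence into uniform convergence. ∎

## 6. Proof of Theorem A

We show that each type contains at most one solution, and we compute its Morse index. This part follows the local uniqueness method of [20, 4, 5]. Throughout, $B=B_{r_0}(\xi_i)$. We use the identity
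$$
\int_{\mathbb R^N}y\,U_i^p\,(\beta\cdot\nabla U_i)\,dy=-\frac{\beta}{p+1}\int_{\mathbb R^N} U_i^{p+1},\qquad\beta\in\mathbb R^N. \tag{12}
$$

**Uniqueness.** Suppose that, along a sequence $\varepsilon\to0$, there are solutions $u\ne\tilde u$ of the same type $I$. The function $w=(u-\tilde u)/\|u-\tilde u\|_\infty$ solves $-\varepsilon^2\Delta w+bw=0$ with
$$
b=1-pa\int_0^1\big(su+(1-s)\tilde u\big)^{p-1}ds.
$$
Outside $\mathcal A(u)\cup\mathcal A(\tilde u)$ we have $b\ge1/2$. So Lemma 3 applies with $\sigma=C\varepsilon$.

Along a subsequence, $w(\xi_i+\varepsilon y)\to w_i$. The limits decay exponentially and are not all zero. For $i\notin I$ we have $-\Delta w_i+w_i=0$, so $w_i=0$. For $i\in I$ we have $L_0w_i=0$, so $w_i=\beta_i\cdot\nabla U_i$ for some $\beta_i\in\mathbb R^N$.

Integrate (3) over $B$ for both solutions, subtract, and divide by $\|u-\tilde u\|_\infty$. Lemma 3 bounds the boundary terms, and we get
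$$
\int_B\frac{u^{p+1}-\tilde u^{p+1}}{\|u-\tilde u\|_\infty}\,\nabla a=O(e^{-c/\varepsilon}).
$$
Divide by $\varepsilon^{N+1}$ and apply dominated convergence. For $i\in I$ this gives
$$D^2a(\xi_i)\int y\,U_i^pw_i\,dy=0.$$
By (12) and (H1), $\beta_i=0$. So all the $w_i$ vanish, which is a contradiction.

Hence there are at most $2^n-1$ solutions for small $\varepsilon$. Theorem B, proved independently in Section 7, gives at least that many. So there is exactly one solution of each type.

**Nondegeneracy and Morse index.** Let $u$ have type $I$, and put $m=|I|$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of
$$\mathcal L=-\varepsilon^2\Delta+1-pau^{p-1}.$$
We claim that, for small $\varepsilon$,
$$
\mu_m\le-c,\qquad\mu_{m+1}\ge c\varepsilon^2. \tag{13}
$$
For the first inequality, use as test functions cut-off, rescaled copies of the first eigenfunction of $L_0$, one at each $\xi_i$ with $i\in I$.

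Suppose the second inequality fails. Then $\limsup\mu_{m+1}/\varepsilon^2\le0$ along some sequence. Take orthogonal eigenfunctions for $\mu_1,\dots,\mu_{m+1}$, normalized in $L^\infty$. The eigenvalues are bounded below, and Lemma 3 applies to each eigenfunction with $\sigma=C\varepsilon$.

As above, their rescalings converge to $m+1$ nonzero orthogonal eigenfunctions of $\bigoplus_{i\in I}L_0$, with nonpositive eigenvalues. The negative space of this operator has dimension $m$. Hence $\mu_{m+1}\to0$. For some $i\in I$, the last eigenfunction $w$ satisfies $w(\xi_i+\varepsilon y)\to\beta\cdot\nabla U_i$ with $\beta\ne0$.

Differentiating (2) gives $\mathcal L(\beta\cdot\nabla u)=(\beta\cdot\nabla a)u^p$ in $B$. By Green's formula,
$$
\mu_{m+1}\int_Bw\,\beta\cdot\nabla u=\int_B(\beta\cdot\nabla a)u^pw+O(e^{-c/\varepsilon}).
$$
Rescaling and using (12), we find
$$
\frac{\mu_{m+1}}{\varepsilon^2}\longrightarrow-\frac{\big(\beta\cdot D^2a(\xi_i)\beta\big)\int U_i^{p+1}}{(p+1)\int(\beta\cdot\nabla U_i)^2}>0 .
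$$
This contradiction proves (13), and with it Theorem A. ∎

## 7. Proof of Theorem B

We combine a truncation in the style of del Pino and Felmer [10] with localized Nehari constraints, in the spirit of [2]. No a priori bound on the set of all solutions is needed.

We work in $\Omega_\varepsilon$, keeping the same names for rescaled sets and functions. The norm $\|\cdot\|$ is the $H^1$ norm. Fix a nonempty set $I$, and put $\eta=\frac12-\frac1{p+1}$.

**Setting.** Let $\delta>0$ be small, to be fixed below, and let $K_1,\dots,K_n$ be the corresponding compact sets. Before rescaling, choose smooth functions $0\le\theta_i\le1$ with disjoint supports, such that $\theta_i=1$ near $K_i$. After rescaling, $|\nabla\theta_i|\le C_\delta\varepsilon$. Put $\chi_i=\theta_i^2$.

Define
$$
g(y,s)=\begin{cases}\min\{as_+^p,\ \eta s_+\},& y\in\bigcup_{j\notin I}K_j,\\ as_+^p,&\text{otherwise,}\end{cases}
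\qquad J(v)=\frac12\|v\|^2-\int\!\!\int_0^{v}g(y,s)\,ds\,dy.
$$
Let $\Lambda$ be a bound for $|a|$ outside $\bigcup_{j\notin I}K_j$. For $i\in I$, put
$$
m_i(v)=\int\chi_i(|\nabla v|^2+v^2),
$$
$$
F_i(v)=J'(v)[\chi_iv]=m_i(v)+\int v\nabla v\cdot\nabla\chi_i-\int\chi_iav_+^{p+1}.
$$
The functionals $J$ and $F_i$ are $C^1$ on $\mathcal H$.

**The constraint set.** Fix a nonzero $0\le\varphi\in C_c^\infty(\mathbb R^N)$, and put $\varphi_i=\varphi(\cdot-x_i/\varepsilon)$. Define
$$
v^0=\sum_{i\in I}t_i\varphi_i,\qquad t_i^{p-1}=\frac{\|\varphi\|^2}{\int a\varphi_i^{p+1}} .
$$
Since $x_i$ is a Lebesgue point, $t_i$ has a positive limit as $\varepsilon\to0$, which does not depend on $\delta$. So there are $R,c_0>0$, independent of $\delta$, such that for small $\varepsilon$
$$
F_i(v^0)=0,\qquad m_i(v^0)\ge c_0,\qquad J(v^0)=\eta\|v^0\|^2\le\eta R^2/4 .
$$
Thus the closed set
$$
\mathcal N=\{v\in\mathcal H:\ \|v\|\le R,\ \ F_i(v)=0\text{ and }m_i(v)\ge c_0\text{ for all }i\in I\}
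$$
contains $v^0$.

Write $\tau$ for any nonnegative error bounded by $C\delta+C_\delta\varepsilon$. We make it small by choosing first $\delta$ and then $\varepsilon$. Three estimates hold on $\mathcal N$.

(a) We have
$$J=J-\frac1{p+1}\sum_{i\in I}F_i\ge\frac\eta2\|v\|^2-\tau.$$
Indeed, the quadratic terms contribute at least $\eta\|v\|^2-\tau$. The nonlinear terms cancel on $K_i$ for $i\in I$. They contribute at least $-\frac\eta2\int v^2$ on the other sets $K_j$, and at least $-C\delta$ elsewhere.

(b) The constraint and Sobolev's inequality for $\theta_iv$ give
$$
m_i\le\Lambda\int_{K_i}v_+^{p+1}+\tau\le C_3(m_i+\tau)^{(p+1)/2}+\tau,
$$
with $C_3$ independent of $\delta$ and $c_0$. We may take $c_0$ so small that $C_3(3c_0)^{(p+1)/2}\le c_0/2$. For $\tau<c_0/2$ this excludes $m_i\in[c_0,2c_0]$. Hence $m_i>2c_0$ on $\mathcal N$.

(c) We have $F_i'(v)[\chi_jv]=0$ for $j\ne i$. Since $\chi_i^2a\ge\chi_ia-\delta$, we also have
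$$
F_i'(v)[\chi_iv]\le2m_i-(p+1)\int\chi_i^2av_+^{p+1}+\tau\le-(p-1)m_i+\tau\le-(p-1)c_0 .
$$

**A critical point.** By (a) and (b), the inequality constraints are strict on $\mathcal N\cap\{J\le\eta R^2/3\}$. By (c), $\mathcal N$ is a $C^1$ manifold near that set. Ekeland's principle therefore gives a minimizing sequence $v_k$ and numbers $\ell_{ik}$ with
$$
J'(v_k)-\sum_{i\in I}\ell_{ik}F_i'(v_k)\to0 .
$$
Testing with $\chi_iv_k$ and using (c) gives $\ell_{ik}\to0$. So $J'(v_k)\to0$.

For fixed $\varepsilon$ the embedding $\mathcal H\subset L^{p+1}$ is compact. Hence a subsequence converges to a critical point $v\in\mathcal N$ of $J$. Testing with $v_-$ gives $v\ge0$. By (F2), $v\le C_4$, with $C_4$ independent of $\delta$. The strong maximum principle then gives $v>0$.

**Removing the truncation.** We also require $\delta C_4^{p-1}\le1/2$. Then $g(y,v)\le v/2$ outside $\bigcup_{i\in I}K_i$.

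For $j\notin I$, test the equation with $\zeta v$, where $\zeta=e^{-\operatorname{dist}(y,K_j)/2}$. This gives
$$
\frac14\int\zeta v^2\le\Lambda\sum_{i\in I}\int_{K_i}\zeta v^{p+1}\le Ce^{-c/\varepsilon}. \tag{14}
$$
By (F2), $\sup_{K_j}v\to0$. So the truncation is inactive for small $\varepsilon$, and $v$ gives a solution of (2).

For $i\in I$, estimate (b) gives $c_0\le\Lambda R^2\sup_{K_i}v^{p-1}$. Thus $v$ stays bounded away from zero in sup norm on $K_i$ exactly when $i\in I$. We use the same $\delta$ for all the finitely many sets $I$. Different sets $I$ then give different solutions. ∎

**Remark 5.** In the Dirichlet case, the required size of $\delta$ depends only on $N$, $p$, $n$, $\Lambda$ and lower bounds for $a(x_i)$, $i\in I$. Up to and including (14), the proof then needs no smoothness of $\partial\Omega$, and no upper bound for $a$ on the truncated sets.

## 8. Sharpness of the geometric hypothesis

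**Proposition 6.** *Suppose $a\in L^\infty(\Omega)$ is $C^3$ near $m$ nondegenerate local maximum points $\xi_i\in\Omega$, with $a(\xi_i)>0$. For $\lambda\ll0$, problem (1) has at least $2^m-1$ solutions, with the profiles described in Theorem A.*

*Proof.* For small $r$, the weight $\tilde a=a\,\big(1-(d-r)_+^2/r^2\big)_+$ satisfies (H) with $m$ humps. Let $\tilde u$ be one of the $2^m-1$ solutions of (2) for this weight, and let $\tilde{\mathcal L}$ be its linearization.

By (10), $\tilde u\le\varrho:=e^{-c/\varepsilon}$ wherever $a\ne\tilde a$. By (13) and local elliptic estimates, $\|\tilde{\mathcal L}^{-1}\|_{L^\infty\to L^\infty}\le\varepsilon^{-C}$.

The function $u=\tilde u+w$ solves $-\varepsilon^2\Delta u+u=au_+^p$ if and only if
$$
\tilde{\mathcal L}w=\tilde a\big[(\tilde u+w)_+^p-\tilde u^p-p\tilde u^{p-1}w\big]+(a-\tilde a)(\tilde u+w)_+^p .
$$
Put $\alpha=\min(1,p-1)$. On the ball $\|w\|_\infty\le\varrho$, the right side has size $O(\varrho^{1+\alpha})$ and Lipschitz constant $O(\varrho^\alpha)$. The contraction principle gives a solution in this ball. The resulting $u$ is positive by the maximum principle. ∎

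**Corollary 7.** *Let $N=1$. Let $a\in C^3(\overline\Omega)$ be negative at the endpoints and have $n\ge1$ positive intervals. Assume that its zeros are simple and that its critical points in $\{a>0\}$ are nondegenerate. Then (1) has exactly $2^n-1$ solutions for all sufficiently negative $\lambda$ if and only if each positive interval contains only one critical point of $a$.*

*Proof.* If each interval contains one critical point, then (H) holds and Theorem A applies. Otherwise $a$ has more than $n$ positive local maxima, and Proposition 6 applies. ∎

In higher dimensions, the number of critical points of $a$ no longer determines the answer.

**Proposition 8.** *Let $\Omega=B_2\subset\mathbb R^4$, with Dirichlet conditions, and let $1<p<3$. There is a Lipschitz weight such that $\{a>0\}$ is connected, $a$ is smooth there, and its only critical point there is a nondegenerate maximum, but (1) has at least two solutions for all $\lambda\ll0$.*

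*Proof.* Write $x=(x',x_4)\in\mathbb R^3\times\mathbb R$, $r=|x'|$ and $t=2(1+x_4/|x|)$. For small $s>0$, put
$$
a=\Big(\frac{t-s^2}{t+s^2}-\frac{(|x|-1)^2}{s^2}\Big)_+ ,
$$
which vanishes near the origin. The set $\{a>0\}$ is a thin spherical shell with a small hole at the south pole. The only critical point in it is the north pole, a nondegenerate maximum. Proposition 6 gives a solution with a spike there.

We find a second solution near the rim of the hole. For $O(3)$-invariant functions, substitute $u=(s/r)\,w(r,x_4)$. Up to a constant factor, this is an isometry onto $H_0^1$ of a half-disc, and also an isometry of the $L^2$ spaces. It transforms (2) into the planar Dirichlet problem
$$
-\varepsilon^2\Delta w+w=\hat a\,w^p,\qquad\hat a=(s/r)^{p-1}a .
$$

Put $K_1=\operatorname{supp}a\cap\{t\le1\}$ and $K_2=\operatorname{supp}a\cap\{t\ge3\}$. Since $r^2=|x|^2t(1-t/4)$, we have:

* $\hat a\le4^{p-1}$ outside $K_2$;
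* $\hat a\ge2^{-p}$ at the point of $K_1$ where $|x|=1$ and $t=3s^2$;
* $\hat a\le Cs^{p-1}$ outside $K_1\cup K_2$.

By Remark 5, if $s$ is fixed small enough, the construction of Section 7 applies with $I=\{1\}$ for all small $\varepsilon$. It gives a positive solution $w$ of the truncated planar problem, and $w$ satisfies (14).

Since $\hat aw^{p-1}=au^{p-1}$, the corresponding $u$ solves the truncated problem in $B_2$. Outside $K_1$ its nonlinear term is at most $u/2$, so $u$ is subharmonic there. By (14) and the mean value inequality on balls of radius $\varepsilon$, $u$ is exponentially small on $K_2$.

The truncation is therefore inactive, and $u$ solves (2). It has no spike at the north pole, so it differs from the first solution. ∎

Theorem A does not cover weights with flat tops, such as the step weights of [27, 9]. For those we obtain only the lower bound of Theorem B.

## References

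1. A. Ambrosetti, A. Malchiodi, W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, I, *Comm. Math. Phys.* 235 (2003).
2. D. Bonheure, J. M. Gomes, P. Habets, Multiple positive solutions of superlinear elliptic problems with sign-changing weight, *J. Differential Equations* 214 (2005).
3. F. Brock, Continuous Steiner-symmetrization, *Math. Nachr.* 172 (1995).
4. D. Cao, H.-P. Heinz, Uniqueness of positive multi-lump bound states of nonlinear Schrödinger equations, *Math. Z.* 243 (2003).
5. D. Cao, S. Li, P. Luo, Uniqueness of positive bound states with multi-bump for nonlinear Schrödinger equations, arXiv:1504.06144.
6. D. Cao, E. S. Noussair, S. Yan, Existence and uniqueness results on single-peaked solutions of a semilinear problem, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 15 (1998).
7. S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, *SIAM J. Math. Anal.* 39 (2007).
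8. W. Chen, C. Li, Indefinite elliptic problems in a domain, *Discrete Contin. Dynam. Systems* 3 (1997).
9. P. Cubillos, J. López-Gómez, A. Tellini, High multiplicity of positive solutions in a superlinear problem of Moore–Nehari type, arXiv:2402.19084.
10. M. del Pino, P. Felmer, Multi-peak bound states for nonlinear Schrödinger equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 15 (1998).
11. M. del Pino, M. Kowalczyk, J. Wei, Concentration on curves for nonlinear Schrödinger equations, *Comm. Pure Appl. Math.* 60 (2007).
12. G. Feltrin, J. López-Gómez, J. C. Sampedro, A proof of a conjecture on the multiplicity of positive solutions of an indefinite superlinear problem, arXiv:2501.02854.
13. G. Feltrin, C. Troestler, Uniqueness, non-degeneracy, and exact multiplicity of positive solutions for superlinear elliptic problems, preprint, as cited in [12].
14. G. Feltrin, F. Zanolin, Multiple positive solutions for a superlinear problem: a topological approach, *J. Differential Equations* 259 (2015).
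15. M. Fencl, J. López-Gómez, Global bifurcation diagrams of positive solutions for a class of 1-D superlinear indefinite problems, arXiv:2005.09369.
16. M. Gaudenzi, P. Habets, F. Zanolin, An example of a superlinear problem with multiple positive solutions, *Atti Sem. Mat. Fis. Univ. Modena* 51 (2003).
17. B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$, in *Mathematical Analysis and Applications, Part A*, Academic Press, 1981.
18. B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, *Comm. Pure Appl. Math.* 34 (1981).
19. R. Gómez-Reñasco, J. López-Gómez, The effect of varying coefficients on the dynamics of a class of superlinear indefinite reaction-diffusion equations, *J. Differential Equations* 167 (2000).
20. M. Grossi, On the number of single-peak solutions of the nonlinear Schrödinger equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 19 (2002).
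21. C. Gui, Hamiltonian identities for elliptic partial differential equations, *J. Funct. Anal.* 254 (2008).
22. X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schrödinger equations, *Adv. Differential Equations* 5 (2000).
23. M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* 105 (1989).
24. L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, *Comm. Pure Appl. Math.* 38 (1985).
25. P. Poláčik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, *Duke Math. J.* 139 (2007).
26. J. C. Sampedro, Global topology and symmetry breaking in an indefinite superlinear Dirichlet problem, arXiv:2611.29550.
27. A. Tellini, High multiplicity of positive solutions for superlinear indefinite problems with homogeneous Neumann boundary conditions, arXiv:1708.09659.
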